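\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\yli}[2]{\genfrac{}{}{0pt}{}{#1}{#2}}

\begin{document}

\title{Sharp exponents for nonsymmetric conical upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constant in the nonsymmetric conical upper density theorem of K\"aenm\"aki and Suomala decays polynomially, rather than exponentially, as the removed cone approaches a half-space. In several ranges we find the exact exponent. For cones around two-dimensional planes in $\R^n$, $n\ge3$, the exponent has a jump at dimension $n-\frac32$.
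\end{abstract}

\maketitle

\section{Introduction}

The basic density theorem for Hausdorff measures \cite[Theorem 6.2(1)]{ma} says that if $A\subset\R^n$ and $\HH^s(A)<\infty$, then
\begin{equation}\label{eq:bd}
1\le\limsup_{r\downarrow0}\frac{\HH^s\bigl(A\cap B(x,r)\bigr)}{r^s}\le2^s
\end{equation}
at $\HH^s$-almost all $x\in A$. Here and below balls are closed. Conical density theorems, developed by Marstrand \cite{Mar}, Salli \cite{Sa}, and Mattila \cite{ma2}, describe the directions in which this mass is seen from $x$. Let $G(n,n-m)$ be the space of $(n-m)$-dimensional linear subspaces of $\R^n$. For $V\in G(n,n-m)$, $\theta\in S^{n-1}$, and $0<\alpha,\eta\le1$, write
\begin{align*}
X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
H(x,\theta,\eta)&=\{y\in\R^n:(y-x)\cdot\theta>\eta|y-x|\}.
\end{align*}
K\"aenm\"aki and Suomala \cite[Theorem 2.5]{KS} proved that for $0\le m<s\le n$ there is $c>0$, independent of $A$, with
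\begin{equation}\label{eq:KS}
\limsup_{r\downarrow0}\inf_{\yli{\theta\in S^{n-1}}{V\in G(n,n-m)}}
\frac{\HH^s\bigl(A\cap X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)}{r^s}\ge c
\end{equation}
at $\HH^s$-almost all $x\in A$. We denote the largest such constant by $c_*=c_*(n,m,s,\alpha,\eta)$. Their proof gives
\begin{equation}\label{eq:old}
c_*\ge\alpha^{C/(s-m)}\,2^{-C/((s-m)\eta^{n-1})}
\end{equation}
with $C=C(n)$, and they left the optimal size of the constant open, see \cite[Remark 2.6]{KS}.

The estimate \eqref{eq:KS} has since been extended to packing measures \cite{KS2} and to general measures \cite{CKRS,KRS,SSS}, and K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS} have studied the optimal proportion of good scales. To our knowledge, these extensions either rest on the theorem of Erd\H{o}s and F\"uredi \cite{EF}, which causes the exponential loss in \eqref{eq:old}, or give no explicit constant. The two extreme values of $m$ are exceptions. For $m=n-1$ the parameter $\eta$ plays no role \cite{ma2}, and for $m=0$ the argument of Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 3.1]{CKRS} yields a constant of order $\eta^{n-1}$.

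In Theorem \ref{thm:poly} we replace \eqref{eq:old}, for all values of the parameters, by the polynomial bound
\begin{equation}\label{eq:poly}
c_*\ge\bigl(c_0\max\{s-m,\eta^m\}\,\alpha^{m(n-m+1)}\eta^{n-m-1}\bigr)^{s/(s-m)},
\end{equation}
where $c_0=c_0(n)>0$. A similar bound holds for general measures, see Theorem \ref{thm:general}. When $1\le m\le n-2$ and $s$ is close to $m$, the estimate \eqref{eq:poly} gives the correct order of $\log c_*$ simultaneously in $\alpha$, $\eta$, and $s-m$, see Remark \ref{rem:final}.

The proof of \eqref{eq:poly} uses the cones at one scale only. To find exact exponents one has to compare the directions $\theta$ belonging to different scales. Our main result does this for $m=n-2$, the largest $m$ for which $\eta$ matters. Theorems \ref{thm:two} and \ref{thm:sphere} show that if $n\ge3$ and $0<\alpha<1$, then
\begin{equation}\label{eq:jump}
\lim_{\eta\downarrow0}\frac{\log c_*(n,n-2,s,\alpha,\eta)}{\log\eta}=
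\begin{cases}
\dfrac{s(n-1-s)}{s-n+2},& n-2<s<n-\frac32,\\[2ex]
n-1-s,& n-\frac32<s\le n-1.
\end{cases}
\end{equation}
Thus the exponent drops from $n-\frac32$ to $\frac12$ as $s$ passes through $n-\frac32$. The second line of \eqref{eq:jump} remains true for every $m\le n-2$.

One may also fix the plane in advance, as Salli did for symmetric cones. Let $c^*\ge c_*$ be the best constant in \eqref{eq:KS} when the infimum over $V$ is moved in front of the upper limit. Suppose that $m<s<m+1\le n-1$, and that $m=0$ or $2s<n+m-1$. The last inequality is automatic if $m\le n-3$. Theorems \ref{thm:fixed} and \ref{thm:sphere} then give
\begin{equation}\label{eq:fixed}
c^*\asymp\eta^{s(n-1-s)/(s-m)},
\end{equation}
with constants depending only on $n$, $s$, and $\alpha\in(0,1)$. For $m=0$ we have $c^*=c_*$, so that $c_*\asymp\eta^{n-1-s}$ whenever $n\ge2$ and $0<s<1$. The cases that remain open are listed in Remark \ref{rem:final}.

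\section{Polynomial lower bounds}

We first bound the measure of the points that are almost extreme, and then apply this bound in thin slabs around $(n-m)$-planes. The first step is the argument of \cite[Theorem 3.1]{CKRS}, and the idea of averaging over the planes is due to Mattila \cite{ma2}.

Throughout the paper we write
\[
t=s-m,\qquad k=n-m-1,\qquad r_j=2^{-j}.
\]
Measures are Borel regular outer measures, and $P_W$ is the orthogonal projection onto $W$. In this section and the next, $C$ denotes constants depending only on $n$. Passing to a Borel hull, we may assume in \eqref{eq:KS} that $A$ is a Borel set. Note also that
\begin{equation}\label{eq:net}
X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\supset X(x,r,V',\alpha/2)\setminus H(x,\theta',\eta/2)
\end{equation}
for some $(V',\theta')$ in a finite set depending only on $n,m,\alpha,\eta$. Hence, by halving $\alpha$ and $\eta$ and using dyadic radii, we can make exceptional sets and choices of $(V,\theta)$ Borel whenever needed.

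For a finite measure $\nu$ on $\R^{k+1}$ define
\[
\Delta(\nu,x,r,\eta)=\inf_{\theta\in S^k}\nu\bigl(B(x,r)\setminus H(x,\theta,\eta)\bigr).
\]
This is a local variant of Tukey's half-space depth \cite{Tu}. The measure on the right is upper semicontinuous in $(x,\theta)$. Therefore $\{x:\Delta(\nu,x,r,\eta)<\beta\}$ is open, and on this set a direction witnessing the inequality can be chosen as a Borel function of $x$.

\begin{lemma}\label{lem:extreme}
Let $\nu$ be a finite measure on $\R^{k+1}$ and let $E$ be a Borel set.
\begin{enumerate}
\item If $v\in S^k$ and $\nu\{y\in E:(y-x)\cdot v\le0\}\le\beta$ for all $x\in E$, then $\nu(E)\le\beta$.
\item If $\diam E\le r$ and $\Delta(\nu,x,r,\eta)<\beta$ for all $x\in E$, then $\nu(E)\le C\eta^{-k}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets in (1) increase with $x\cdot v$, and a sequence of them exhausts $E$. This proves (1). For (2), observe that
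\begin{equation}\label{eq:half}
\{y:(y-x)\cdot v\le0\}\cap H(x,\theta,\eta)=\emptyset\qquad\text{if }|v-\theta|\le\eta.
\end{equation}
Split $E$ into $C\eta^{-k}$ Borel sets, on each of which the witnessing direction is within $\eta$ of a fixed $v$, and apply (1).
\end{proof}

Let $\gamma$ be the invariant probability measure on $G(n,n-m)$ and put $\UU(V)=\{W:\|P_V-P_W\|<\alpha/2\}$. Then $\gamma(\UU(V))\asymp\alpha^{m(n-m)}$. Given a finite measure $\mu$ on $\R^n$ and $w>0$, let $D_w(x,r,W)$ be the infimum over $\theta\in W\cap S^{n-1}$ of
\[
\mu\bigl\{y:\dist(y-x,W)\le w,\ |P_W(y-x)|\le r,\ (y-x)\cdot\theta\le\tfrac\eta2|P_W(y-x)|\bigr\}.
\]
This is upper semicontinuous in $(x,W)$. If $w\le1$, a set of diameter at most $1$ is covered by $Cw^{-m}$ \emph{slabs} $S=P_{W^\perp}^{-1}(Q)$, where $Q\subset W^\perp$ is a cube of diameter at most $w$. Let $\nu_S$ be the image of $\mu|_S$ under $P_W$, and identify $W$ with $\R^{k+1}$. Then
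\begin{equation}\label{eq:slab}
\Delta(\nu_S,P_Wx,r,\eta/2)\le D_w(x,r,W)\qquad\text{for }x\in S.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $0<r,\lambda\le1$. Suppose that $\mu(B(x,u))\le u^s$ for $0<u\le1$ and that $\mu\bigl(X(x,2r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)\le(\lambda r)^s$. If $0<\roo\le\lambda r$ and $w=\alpha\eta\roo/4$, then the $\gamma$-average of $D_w(x,r,W)$ over $W\in\UU(V)$ is at most
\[
C(w/\alpha)^m\Bigl(\eta^{-m}\roo^t+(\lambda r)^t+\int_\roo^{\lambda r}u^{t-1}\,du\Bigr).
\]
\end{lemma}

\begin{proof}
For $m=0$ this is clear, since $\mu(\{x\})=0$. Let $m\ge1$ and $Y=X(x,2r,V,\alpha)\setminus H(x,\theta,\eta)$. For $W\in\UU(V)$ choose a unit vector $\theta_W\in W$ with $P_W\theta=|P_W\theta|\theta_W$. Suppose that $y$ lies in the set defining $D_w$ for this direction and that $|y-x|>\roo$. Then $|y-x|\le2r$ and
\[
(y-x)\cdot\theta\le\tfrac\eta2|y-x|+w\le\eta|y-x|,\qquad
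\dist(y-x,V)\le\tfrac\alpha2|y-x|+w<\alpha|y-x|,
\]
so $y\in Y$. Thus
\begin{equation}\label{eq:Dw}
D_w(x,r,W)\le\roo^s+\mu\{y\in Y\setminus B(x,\roo):\dist(y-x,W)\le w\}.
\end{equation}

If $e$ is a unit vector and $\eps\le\frac14$, then the proportion of $W\in\UU(V)$ with $\dist(e,W)\le\eps$ is at most $C(\eps/\alpha)^m$. Indeed, each $W\in\UU(V)$ is the graph of a linear map $L\colon V\to V^\perp$ with $\|L\|\le\alpha$, and in these coordinates $\gamma$ is comparable to Lebesgue measure. The condition forces $|P_Ve|\ge\frac12$ and $|P_{V^\perp}e-LP_Ve|\le2\eps$. In a suitable orthonormal basis this confines one column of $L$ to an $m$-dimensional ball of radius $4\eps$.

Consequently the average of the last term in \eqref{eq:Dw} is at most
\[
C(w/\alpha)^m\int_{Y\setminus B(x,\roo)}\frac{d\mu(y)}{|y-x|^m}\le C(w/\alpha)^m\int_\roo^\infty\min\{u,\lambda r\}^su^{-m-1}\,du.
\]
As $\roo^s=(4w/\alpha)^m\eta^{-m}\roo^t$, the claim follows.
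\end{proof}

\begin{lemma}\label{lem:one}
Let $0<\lambda\le1$ and $\diam E\le1$. Suppose that every $x\in E$ satisfies the assumptions of Lemma \ref{lem:slice} with $r=1$ and some $V$ and $\theta$ depending on $x$. Then
\[
\mu(E)\le C\min\{t^{-1},\eta^{-m}\}\,\alpha^{-m(n-m+1)}\eta^{-k}\lambda^t.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:slice} either with $\roo=\lambda$ or with $\roo^t=\eta^m\lambda^t$, whichever is better. By Markov's inequality, every $x\in E$ satisfies
\[
\gamma\{W:D_w(x,1,W)<\beta\}\ge C^{-1}\alpha^{m(n-m)},
\]
where $\beta=C\min\{t^{-1},\eta^{-m}\}(w/\alpha)^m\lambda^t$. On the other hand, \eqref{eq:slab} and Lemma \ref{lem:extreme}(2) give
\[
\mu\{x\in\overline E:D_w(x,1,W)<\beta\}\le Cw^{-m}\eta^{-k}\beta
\]
for every $W$. Now use Fubini's theorem.
\end{proof}

\begin{theorem}\label{thm:poly}
There is $c_0=c_0(n)>0$ such that for all $0\le m<s\le n$ and $0<\alpha,\eta\le1$,
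\[
c_*\ge\bigl(c_0\max\{s-m,\eta^m\}\,\alpha^{m(n-m+1)}\eta^{n-m-1}\bigr)^{s/(s-m)}.
\]
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:KS} fails with $c=\lambda^s\le1$ on a subset of $A$ of positive measure. By \eqref{eq:bd} there are $r_*>0$ and $F\subset A$ with $\HH^s(F)>0$ such that, for $x\in F$ and $r\le r_*$, the infimum in \eqref{eq:KS} is less than $c$ and $\HH^s(A\cap B(x,r))\le2^{s+1}r^s$. Applying \eqref{eq:bd} to $F$, we find $z$ and $R<r_*/4$ such that $E=F\cap B(z,R)$ has $\HH^s(E)\ge R^s/2$. Rescale so that $2R=1$, and put $\mu=2^{-s-1}\HH^s|_A$. Then $\mu(E)\ge4^{-n-1}$, and Lemma \ref{lem:one} gives the required lower bound for $\lambda$.
\end{proof}

The same lemma gives a polynomial constant in the theorem for general measures \cite[Theorem 4.1]{CKRS}. The scale is selected as in the well-known lemma of Pliss.

\begin{theorem}\label{thm:general}
Let $0\le m<s<s'<n$. There is $c_1=c_1(n,m,s,s')>0$ such that for every Radon measure $\mu$ on $\R^n$ and all $0<\alpha,\eta\le1$,
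\[
\limsup_{r\downarrow0}\inf_{\theta,V}\frac{\mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)}{\mu(B(x,r))}\ge c_1\bigl(\alpha^{m(n-m+1)}\eta^{n-m-1}\bigr)^{s/(s-m)}
\]
at $\mu$-almost all $x$ for which $\liminf_{r\downarrow0}\log\mu(B(x,r))/\log r>s'$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:net}, it suffices to bound $\lambda\le1$ from below in the following situation: $F$ is a compact subset of the support of $\mu$ with $\mu(F)>0$, and for all $x\in F$ and $j\ge j_0$ we have $\mu(B(x,r_j))\le r_j^{s'}$, while the infimum at radius $r_j$ is less than $\lambda^s$.

Put $M_j(x)=\sup_{i\ge j}r_i^{-s}\mu(B(x,r_i))$. On $F$ we have $M_j\le r_j^{s'-s}$, and $M_{j_0}$ is bounded away from zero. Hence there are arbitrarily large $j$ with
\[
\int_F\log_2(M_j/M_{j+1})\,d\mu\ge\tfrac12(s'-s)\mu(F).
\]
The integrand vanishes outside $G=\{x\in F:M_j(x)=r_j^{-s}\mu(B(x,r_j))\}$, and it is at most $\log_2\varphi\le\sqrt{2\varphi}$, where $\varphi(x)=\mu(B(x,r_j))/\mu(B(x,r_{j+1}))$.

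Consider the grid cubes $Q$ of diameter $r_{j+1}$ that meet $F$, and their closed $r_j$-neighbourhoods $\widehat Q$. For large $j$ we have $\int_F\varphi\,d\mu\le\sum_Q\mu(\widehat Q)\le C\mu(F)$. The Cauchy--Schwarz inequality gives $\mu(G)\ge C^{-1}(s'-s)^2\mu(F)$, and so $\mu(G\cap Q)\ge C^{-1}(s'-s)^2\mu(\widehat Q)$ for some $Q$. Rescale $r_{j+1}$ to $1$ and divide $\mu$ by $\mu(\widehat Q)$. By the definition of $G$, Lemma \ref{lem:one} applies to $E=G\cap Q$, and the claim follows.
\end{proof}

\section{Cones around a fixed plane}

We next refine Lemma \ref{lem:extreme}(2) by following the direction $\theta$ through the scales between $1$ and $\eta$. As long as it turns slowly, the pairs $(x,\theta)$ behave like the normal bundle of a convex body, and they can be counted with Minty's parametrization \cite{Mi} of monotone sets. If it turns quickly, then $x$ is almost extreme in a whole arc of directions, and such points have small measure.

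\begin{lemma}\label{lem:multi}
Let $k\ge1$, let $\nu$ be a finite measure on $\R^{k+1}$, and let $J$ satisfy $r_J\le\eta<2r_J$. Suppose that $E$ is a Borel set with $\diam E\le1$ and that $\Delta(\nu,x,r_j,\eta)<\beta_j$ for all $x\in E$ and $0\le j\le J$. Then
\[
\nu(E)\le C\eta^{1-k}\sum_{j=0}^J\beta_j/r_j.
\]
\end{lemma}

\begin{proof}
Choose Borel witnessing directions $\theta_j(x)$, and put $z_j(x)=(x,\theta_j(x))$ and $\delta=1/200$. A \emph{$j$-box} is a half-open grid cube of diameter $\delta r_j$ in $\R^{2k+2}$. Splitting $E$ into $C$ parts, we may assume that $z_0(E)$ lies in one $0$-box.

Let $E_0=E$. Given $E_j$, call the nonempty sets $\{x\in E_j:z_j(x)\in Q\}$, where $Q$ is a $j$-box, the \emph{$j$-cells}. Let $G_j$ be the union of the $j$-cells of measure greater than $2\beta_j$, and for $j<J$ put
\[
E_{j+1}=\{x\in G_j:|\theta_{j+1}(x)-\theta_j(x)|\le\delta r_j\}.
\]
Fix $v\in\theta_0(E)$. For $x\in E_j$ and $i\le j$ we have $|\theta_j(x)-\theta_i(x)|\le2\delta r_i$ and $|\theta_j(x)-v|\le3\delta$.

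We first show that there are at most $Cr_j^{-k}$ $j$-cells. Let $x,y\in G_j$, and write $a=y-x$, $b=\theta_j(x)-\theta_j(y)$, and $d=(|a|^2+|b|^2)^{1/2}\le7\delta$. Suppose that $d\ge r_j$. Choose $i<j$ with $r_i/4<d\le r_i/2$, and let $S$ and $T$ be the $i$-cells containing $x$ and $y$. Both have measure greater than $2\beta_i$, and $\diam(S\cup T)\le r_i$. The pairs $(x',y')\in S\times T$ with $y'\notin H(x',\theta_i(x'),\eta)$ or $x'\notin H(y',\theta_i(y'),\eta)$ have product measure at most $\beta_i(\nu(S)+\nu(T))<\nu(S)\nu(T)$. So there is a pair for which $a'=y'-x'$ satisfies
\[
a'\cdot\theta_i(x')>0>a'\cdot\theta_i(y').
\]
With $b'=\theta_i(x')-\theta_i(y')$ this gives $a'\cdot b'>0$ and $|a'\cdot v|\le3\delta|a'|$. Since $|a-a'|\le8\delta d$ and $|b-b'|\le24\delta d$, we get $a\cdot b\ge-56\delta d^2$ and $|a\cdot v|\le14\delta d$. Also $|b\cdot v|\le3\delta d$, because $b$ is orthogonal to $\theta_j(x)+\theta_j(y)$. Therefore
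\[
|P_{v^\perp}(a+b)|^2\ge\bigl(1-112\delta-(17\delta)^2\bigr)d^2\ge d^2/4.
\]
Thus $(x,\theta)\mapsto P_{v^\perp}(x-\theta)$ maps any $r_j$-separated subset of $z_j(G_j)$ injectively onto an $r_j/2$-separated set of diameter at most $1$ in the $k$-dimensional space $v^\perp$. So $z_j(G_j)$ is covered by $Cr_j^{-k}$ balls of radius $r_j$. Since $z_{j+1}(E_{j+1})$ lies in its $r_j$-neighbourhood, the bound for the number of cells follows. In particular,
\begin{equation}\label{eq:light}
\nu(E_j\setminus G_j)\le Cr_j^{-k}\beta_j\le C\eta^{1-k}\beta_j/r_j.
\end{equation}

Next let $j<J$, let $S\subset G_j$ be a $j$-cell, and let $x\in S\setminus E_{j+1}$. If $\theta$ lies on a shortest arc of $S^k$ from $\theta_j(x)$ to $\theta_{j+1}(x)$, then
\[
H(x,\theta,\eta)\supset H(x,\theta_j(x),\eta)\cap H(x,\theta_{j+1}(x),\eta).
\]
Indeed, either the endpoints are antipodal and the intersection is empty, or $\theta$ is a combination of the endpoints with nonnegative coefficients whose sum is at least $1$. By \eqref{eq:half} and $\diam S\le r_{j+1}$, the inequality
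\begin{equation}\label{eq:arc}
\nu\{y\in S:(y-x)\cdot e\le0\}\le\beta_j+\beta_{j+1}
\end{equation}
holds for all $e\in S^k$ within $\eta$ of the initial subarc of length $\delta r_j$. These $e$ form a set of surface measure at least $C^{-1}r_j\eta^{k-1}$, inside a cap of radius $2r_j$ which depends only on $S$. For fixed $e$, the points $x\in S$ satisfying \eqref{eq:arc} have measure at most $\beta_j+\beta_{j+1}$ by Lemma \ref{lem:extreme}(1). Integrating over the cap gives $\nu(S\setminus E_{j+1})\le C(r_j/\eta)^{k-1}(\beta_j+\beta_{j+1})$, and summing over the cells gives
\begin{equation}\label{eq:turn}
\nu(G_j\setminus E_{j+1})\le C\eta^{1-k}(\beta_j+\beta_{j+1})/r_j.
\end{equation}

Finally, every $J$-cell has measure at most $\beta_J$ by \eqref{eq:half} and Lemma \ref{lem:extreme}(1). Hence $G_J=\emptyset$, and the lemma follows by summing \eqref{eq:light} and \eqref{eq:turn}.
\end{proof}

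\begin{theorem}\label{thm:fixed}
Let $m<s\le m+1\le n-1$ and $0<\alpha,\eta\le1$, and put $\ell=\min\{(m+1-s)^{-1},\log(2/\eta)\}$. Then, with $c_0=c_0(n)>0$,
\[
c^*\ge\bigl(c_0(s-m)\ell^{-2}\alpha^m\eta^{n-1-s}\bigr)^{s/(s-m)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:net} it suffices to consider one plane $V$. Suppose that the density estimate for $V$ fails with $c=\lambda^s\le1$. As in the proof of Theorem \ref{thm:poly}, we obtain $\mu$ and $E$ with $\diam E\le1$ and $\mu(E)\ge4^{-n-1}$, such that the assumptions of Lemma \ref{lem:slice} hold for all $x\in E$ and all $0<r\le1$, with this $V$ and some $\theta=\theta(x,r)$.

Let $r_J\le\eta/2<2r_J$, and choose $\roo$ with $\roo^t=\eta^m(\lambda r_J)^t$. Put
\[
q_j=(\eta/r_j)^{(1-t)/2},\qquad\Sigma=\sum_{j=0}^Jq_j\le C\ell,\qquad
\beta_j=Ct^{-1}(w/\alpha)^m(\lambda r_j)^t\,\Sigma/q_j.
\]
By Lemma \ref{lem:slice} and Markov's inequality, for each $x\in E$ at least half of the planes $W\in\UU(V)$ satisfy $D_w(x,r_j,W)<\beta_j$ for all $j\le J$. For fixed $W$, the points $x\in\overline E$ with this property have measure at most $Cw^{-m}\eta^{1-k}\sum_j\beta_j/r_j$, by \eqref{eq:slab} and Lemma \ref{lem:multi}. Since $r_j^{t-1}=\eta^{t-1}q_j^2$, Fubini's theorem yields
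\[
4^{-n-1}\le\mu(E)\le Ct^{-1}\alpha^{-m}\eta^{t-k}\Sigma^2\lambda^t.
\]
As $k-t=n-1-s$, this is the claim.
\end{proof}

\section{Cones around two-dimensional planes}

When $V$ changes with the scale, no single family of slices is available. For $m=n-2$ we get around this by measuring the concentration of $\mu$ near hyperplanes, which makes no reference to $V$.

In this section $n\ge3$, $m=n-2$, and $0<t\le1$. We fix $\kappa>1-t$, and let $C$ depend on $n,s,\alpha,\kappa$, but not on $\eta$ or $c$. Let $c>0$ and let $\mu$ be a finite measure concentrated on a Borel set $F$, with
\begin{equation}\label{eq:fr}
\mu(B(x,r))\le r^s\qquad\text{for }x\in\R^n,\ 0<r\le1.
\end{equation}
Assume that for each $0<r\le1$ there are Borel maps $V_r\colon F\to G(n,2)$ and $\theta_r\colon F\to S^{n-1}$ with
\begin{equation}\label{eq:bad}
\mu\bigl(X(x,2r,V_r(x),\alpha)\setminus H(x,\theta_r(x),\eta)\bigr)\le cr^s\qquad\text{for }x\in F.
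\end{equation}
For $0<r\le1$ and $\sigma\ge\eta$, an \emph{$(r,\sigma)$-plate} is a set of the form
\[
\Pi=\{y\in B(z,r):|(y-z)\cdot e|\le\sigma r\},\qquad z\in\R^n,\ e\in S^{n-1}.
\]
An \emph{$(r,\sigma)$-patch} is a Borel set $G\subset F\cap\Pi$ with $\diam\theta_r(G)\le\sigma$, where $\Pi$ is such a plate. Define
\[
\Lambda=\sup_{\text{patches}}\frac{\mu(G)}{r^s\sigma^\kappa},\qquad
\Lambda'=\sup_{\text{plates}}\frac{\mu(\Pi)}{r^s\sigma^\kappa},
\]
the suprema being taken also over $r$ and $\sigma$. By \eqref{eq:fr} we have $\Lambda\le\Lambda'<\infty$. For $\roo\le\frac12$, the intersection of an $(r,\sigma)$-plate $\Pi$ with a ball $B$ of radius $\roo r$ lies in a $(2\roo r,\sigma/\roo)$-plate. Hence
\begin{equation}\label{eq:subplate}
\mu(\Pi\cap B)\le C\Lambda'r^s\sigma^\kappa\roo^{s-\kappa}.
\end{equation}

The first lemma says that a plate consists essentially of patches and an $m$-dimensional rim.

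\begin{lemma}\label{lem:rim}
Let $\Pi$ be an $(r,\sigma)$-plate and $M\ge2$. There is a family $\BB$ of balls of radius $r/M$ meeting $\Pi$ such that
\begin{enumerate}
\item for $R\ge1$, any ball of radius $Rr/M$ meets at most $CR^m$ members of $\BB$,
\item $\mu(\Pi\setminus\bigcup\BB)\le CM^n(\Lambda\sigma^\kappa+c)r^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Write $\theta=\theta_1$, $V=V_1$, and $\tau=P_{e^\perp}\theta$, where $e$ is the normal of $\Pi$. The points of $F\cap\Pi$ with $|\tau|<M\sigma$ have $\theta$ within $2M\sigma$ of $\pm e$. They form a union of $CM^n$ $(1,\sigma)$-patches and so have measure at most $CM^n\Lambda\sigma^\kappa$.

Let $x\in F\cap\Pi$ have $|\tau(x)|\ge M\sigma$. Then $\sigma\le1/M$. Take a unit vector $v_0\in V(x)\cap e^\perp$ with $v_0\cdot\tau(x)\le0$. Normalize $v_0-\frac\alpha8\tau(x)/|\tau(x)|$, and approximate the result by an element $v$ of a fixed finite $\alpha/18$-net of $e^\perp\cap S^{n-1}$. Then
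\[
\dist(v,V(x))\le\alpha/3,\qquad v\cdot\theta(x)\le-\alpha|\tau(x)|/18.
\]
We say that $x$ has type $v$. There are at most $C$ types.

For each $v$, cover $\Pi$ by $CM^m$ tubes, namely the preimages of grid cubes of diameter $1/M$ under the projection onto $\{v,e\}^\perp$. Suppose that $x$ has type $v$, that $y\in\Pi$ lies in the same tube, and that $h=(y-x)\cdot v\ge54/(\alpha M)$. Then $|y-x-hv|\le3/M\le\alpha h/18$, so $y\in X(x,2,V(x),\alpha)$. Moreover,
\[
(y-x)\cdot\theta(x)\le-\alpha h|\tau(x)|/18+|\tau(x)|/M+2\sigma\le0.
\]
By \eqref{eq:bad}, these $y$ have measure at most $c$. Choose $x$ so that $x\cdot v$ is within $1/M$ of its infimum over the points of type $v$ in the tube. Then all these points, apart from a set of measure at most $c$, lie in $B(x,C/M)$. Cover $\Pi\cap B(x,C/M)$ by $C$ balls of radius $1/M$, and let $\BB$ consist of the balls so obtained from all types and tubes. This gives (2). Claim (1) holds because a ball of radius $(R+C)/M$ meets at most $CR^m$ tubes.
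\end{proof}

\begin{lemma}\label{lem:patch}
For every $\delta>0$ there are $C_\delta<\infty$ and $0<\roo_*\le\frac12$, depending only on $n,s,\alpha,\kappa,\delta$, such that for every $(r,\sigma)$-patch $G$ and every $0<\roo\le\roo_*$,
\[
\mu(G)\le\tfrac12\Lambda r^s\sigma^\kappa+C_\delta\roo^{-m-\delta}\Bigl(cr^s+\sup_{x\in\R^n}\mu\bigl(G\cap B(x,\roo r)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\sigma\le2$. Write $\theta=\theta_1$, $V=V_1$, and $b=c+\sup_x\mu(G\cap B(x,\roo))$. Fix $u>0$ with $4nu<\min\{t,t+\kappa-1,\delta\}$. Let $K$ be a large number, to be chosen at the end, and put
\[
\roo_*=1/K,\qquad w=\roo^{1+u}/K\le K^{-2}.
\]
Below, $C$ may depend on $u$ but not on $K$.

\emph{Step 1: reductions.} For $x\in G$ choose an orthonormal basis $f_1,f_2$ of $V(x)$ with $f_1\cdot\theta(x)\ge0$ and $f_2\cdot\theta(x)=0$. Replace $f_1$ by the normalization of $f_1+\frac\alpha8\theta(x)$, and approximate the resulting orthonormal pair by a member of a fixed finite set of such pairs. Passing to a subset of $G$ of comparable measure, we may thus assume that there are orthonormal $e_1,e_2$, spanning a plane $U$, with
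\[
\|P_U-P_{V(x)}\|\le\alpha/4,\qquad\theta(x)\cdot e_1\ge\alpha/20\qquad\text{for all }x\in G.
\]
Use coordinates $x=(x_1,x_2,x')$ with $x'\in U^\perp=\R^m$. The vectors $\xi(x)=\theta(x)/(\theta(x)\cdot e_1)$ satisfy $|\xi|\le C$ and $\diam\xi(G)\le C\sigma$.

Let $Y(x)=X(x,2,V(x),\alpha)\setminus H(x,\theta(x),\eta)$ and
\[
\EE(x)=\{y\in G:|y-x|\le\roo\text{ or }y\in Y(x)\text{ or }x\in Y(y)\}.
\]
By \eqref{eq:bad} and Fubini's theorem, the average of $\mu(\EE(x))$ over $G$ is at most $2b$. Discarding at most half of $G$, we may assume that $\mu(\EE(x))\le4b$ for all $x\in G$.

\emph{Step 2: cells.} For $a\in\R^m$ with $|a|\le\alpha/4$, put
\[
\pi_a(x)=x'-x_2a,\qquad p_a(x)=\xi(x)\cdot(0,1,a)/\sigma.
\]
Partition $G$ into at most $CKw^{-m}$ Borel sets, the \emph{$a$-cells}, on each of which $\pi_a$ oscillates by at most $w$ and $x_2-p_a(x)$ by at most $1/K$. We claim that there is $C_1\ge2$, independent of $K$, with the following property. If $y\notin\EE(x)$ lies in the $a$-cell of $x$, then, with $\sigma'=C_1\sigma/K$,
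\begin{equation}\label{eq:cell}
\begin{gathered}
|y-x|\le C_1/K,\qquad|y-x|\le C_1|y_2-x_2|,\\
\eta|y-x|<(y-x)\cdot\theta(x)\le\sigma'|y-x|.
\end{gathered}
\end{equation}
Indeed, $w\le|y-x|/K$, so $|y'-x'|\le\frac\alpha2|y-x|$ for large $K$. Thus each of $x$ and $y$ lies in the cone $X$ of the other, and hence, as $y\notin\EE(x)$, also in the cone $H$ of the other. Let $h=y_2-x_2$. Then
\[
y-x=(y_1-x_1)e_1+h(0,1,a)+(0,0,\pi_a(y-x)),
\]
and $|h+p_a(x)-p_a(y)|\le1/K$. Since $\xi\cdot e_1=1$, it follows that
\begin{align*}
\eta|y-x|<(y-x)\cdot\theta(x)&\le(y-x)\cdot\xi(x)\le(y-x)\cdot(\xi(x)-\xi(y))\\
&\le\sigma(-h^2+|h|/K+Cw)\le C\sigma|y-x|/K.
\end{align*}
The positivity of $-h^2+|h|/K+Cw$ gives $|h|\le C/K$. The bounds for $(y-x)\cdot\xi(x)$ give $|y_1-x_1|\le C|h|+C|y-x|/K$, and so $|y-x|\le C|h|$ for large $K$. This proves \eqref{eq:cell}.

If $\sigma'<\eta$, then \eqref{eq:cell} is impossible. Every cell then has measure at most $4b$, so $\mu(G)\le CKw^{-m}b$ and we are done. From now on assume that $\sigma'\ge\eta$.

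\emph{Step 3: the choice of $a$.} Let $\roo_0=C_1/K\le\frac12$ and $\roo_{j+1}=\roo_j^{1+u}$, and let $J\ge1$ be the first index with $\roo_J\le\roo$. Note that $\roo_J\ge\roo^{1+u}\ge w$. For $x\in G$ and $j<J$, choose a $(2\roo_j,\sigma')$-plate $\Pi_j(x)$ containing
\[
\{y\in B(x,\roo_j):|(y-x)\cdot\theta(x)|\le\sigma'\roo_j\}.
\]
We choose it from a fixed countable family, as a Borel function of $x$. Lemma \ref{lem:rim} with $M=4\roo_j^{-u}$ assigns to this plate a family $\BB_j(x)$ of balls of diameter $\roo_{j+1}$. With $L=\Lambda(\sigma')^\kappa+c$, the set
\[
R_j(x)=\Pi_j(x)\setminus\Bigl(B(x,\roo_{j+1})\cup\bigcup\BB_j(x)\Bigr)
\]
has measure at most $C\roo_j^{s-nu}L$.

Choose $a$ uniformly at random from the ball $|a|\le\alpha/4$, and put
\[
T_a(x)=\{y:|\pi_a(y-x)|\le w,\ |y-x|\le C_1|y_2-x_2|\}.
\]
A set of diameter $d$ at distance $l>0$ from $x$ meets $T_a(x)$ with probability at most $C((d+w)/l)^m$. Indeed, if it meets some $T_a(x)$, then it contains a point $y$ with $|y_2-x_2|\ge l/C_1$, and all the parameters $a$ in question satisfy $|\pi_a(y-x)|\le w+2d$.

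Let $N_j(x,a)$ be the number of balls of $\BB_j(x)$ meeting $T_a(x)$. By Lemma \ref{lem:rim}(1), each dyadic range of distances from $x$ between $\roo_{j+1}$ and $4\roo_j$ contributes at most $C$ to its expectation, and at most $C$ balls are closer to $x$. Thus
\[
\mathbb E\,N_j(x,a)\le C\log(2/\roo_j).
\]
Applying the probability bound to single points, we also get
\[
\mathbb E\,\mu\bigl(R_j(x)\cap T_a(x)\bigr)\le C(w/\roo_{j+1})^m\mu(R_j(x))\le Cw^m\roo_j^{t-2nu}L.
\]
By Markov's inequality, the conditions
\begin{equation}\label{eq:good}
N_j(x,a)+1\le\roo_j^{-u^2},\qquad\mu\bigl(R_j(x)\cap T_a(x)\bigr)\le w^m\roo_j^{t-3nu}L\qquad(0\le j<J)
\end{equation}
fail with probability at most $C\sum_j\bigl(\roo_j^{u^2}\log(2/\roo_j)+\roo_j^{nu}\bigr)$, which is less than $\frac12$ for large $K$. We may therefore fix $a$ such that the set $G'$ of points $x\in G$ satisfying \eqref{eq:good} has $\mu(G')\ge\mu(G)/2$.

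\emph{Step 4: the measure of a cell.} Let $S\ne\emptyset$ be the intersection of an $a$-cell with $G'$, and put $g_j=\sup_{x\in S}\mu(S\cap B(x,\roo_j))$. For $x\in S$ and $j<J$, \eqref{eq:cell} shows that
\[
S\cap B(x,\roo_j)\subset\EE(x)\cup\bigl(\Pi_j(x)\cap T_a(x)\bigr).
\]
The part of $S$ in $B(x,\roo_{j+1})$, or in any ball of $\BB_j(x)$, has measure at most $g_{j+1}$. Hence \eqref{eq:good} gives
\[
g_j\le4b+w^m\roo_j^{t-3nu}L+\roo_j^{-u^2}g_{j+1}.
\]
Multiply by $\roo_j^{-u}$ and iterate, using $\roo_j^{-u-u^2}=\roo_{j+1}^{-u}$ and $g_J\le b$. Since $\mu(S)\le g_0+4b$ by \eqref{eq:cell}, we obtain
\[
\mu(S)\le Cb\roo^{-2u}+Cw^mK^{4nu-t}L.
\]
Summing over the $CKw^{-m}$ cells yields
\[
\mu(G)\le CK^{1-t-\kappa+4nu}\Lambda\sigma^\kappa+CK^{m+1}\roo^{-m-nu}b.
\]
The reductions of Step 1 only change $C$. The first exponent of $K$ is negative, so the lemma follows by taking $K$ large.
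\end{proof}

\begin{theorem}\label{thm:two}
Let $n\ge3$, $m=n-2<s\le n-1$, $0<\alpha\le1$, and $\eps>0$. There is $c_1=c_1(n,s,\alpha,\eps)>0$ such that for all $0<\eta\le1$,
\[
c_*\ge c_1\eta^{s(n-1-s)/(s-m)+\eps}.
\]
If $s>n-\frac32$, then moreover $c_*\ge c_1\eta^{n-1-s+\eps}$.
\end{theorem}

\begin{proof}
Let $c>c_*$, and let $A$ be a set for which \eqref{eq:KS} fails. We use \eqref{eq:bd} and \eqref{eq:net}, halve $\alpha$ and $\eta$, and rescale. This gives a Borel set $F\subset A$ of positive measure such that for $x\in F$ we have $\HH^s(A\cap B(x,r))\le2^{s+1}r^s$ for all $r\le4$, and at each dyadic radius $r\le4$ one of finitely many cones has $\HH^s|_A$-measure at most $cr^s$. Then $\mu=2^{-2s-1}\HH^s|_F$ satisfies \eqref{eq:fr} and \eqref{eq:bad}. Every set $F\cap B(z,r)$ with $r\le1$ is an $(r,2)$-patch, so \eqref{eq:bd} gives $\Lambda\ge C^{-1}$.

Let $0<\delta<t$. If $c^{1/s}>\roo_*$, the first bound holds for $c$ trivially. Otherwise apply Lemma \ref{lem:patch} with $\roo=c^{1/s}$. By \eqref{eq:fr} and $\sigma\ge\eta$,
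\[
\Lambda\le\tfrac12\Lambda+2C_\delta c^{(t-\delta)/s}\eta^{-\kappa}.
\]
Thus $c$ is at least a constant times $\eta^{s\kappa/(t-\delta)}$. Taking $\kappa$ close to $1-t=n-1-s$ and $\delta$ small proves the first claim.

If $t>\frac12$, we can choose $1-t<\kappa<t$ and $0<\delta<t-\kappa$. The family in Lemma \ref{lem:rim} has at most $CM^m$ members, so that lemma and \eqref{eq:subplate} give
\[
\Lambda'\le CM^{\kappa-t}\Lambda'+CM^n(\Lambda+c\eta^{-\kappa}).
\]
Fixing a large $M$, we get $\Lambda'\le C(\Lambda+c\eta^{-\kappa})$. On the other hand, Lemma \ref{lem:patch} and \eqref{eq:subplate} give
\[
\Lambda\le CC_\delta\bigl(\roo^{t-\kappa-\delta}\Lambda'+\roo^{-m-\delta}c\eta^{-\kappa}\bigr).
\]
Fixing a small $\roo$, independent of $\eta$ and $c$, we conclude that $\Lambda$ is at most a constant times $c\eta^{-\kappa}$. The second claim follows by taking $\kappa$ close to $1-t$.
\end{proof}

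\section{Sets with small conical density}

It remains to bound the constants from above. We use self-similar sets with disjoint pieces and their products with cubes. These are Ahlfors regular, and so have positive and finite Hausdorff measure in their dimension. Let $A$ be such a set of dimension $s$. Suppose that for all $x\in A$ and all small $r$ there are $V$ and $\theta$ with
\begin{equation}\label{eq:trap}
A\cap X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\subset B(x,\lambda r).
\end{equation}
Then $c_*\le(2\lambda)^s$ by \eqref{eq:bd}. If $V$ is always the same, then also $c^*\le(2\lambda)^s$.

\begin{theorem}\label{thm:sphere}
Let $0\le m<s<n-1$ and $0<\alpha<1$. There is $C=C(n,m,s,\alpha)$ such that for all $0<\eta\le1$,
\begin{enumerate}
\item $c^*\le C\eta^{n-1-s}$,
\item $c^*\le C\eta^{s(n-1-s)/(s-m)}$, provided that $2s<n+m-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $c^*\le2^s$, we may assume that $\eta$ is small. Note that $0<t<k$. For small $\delta>0$, let $v_1,\dots,v_N$ be a maximal $\delta$-separated subset of $S^k$, and put $\roo=N^{-1/t}$. Then $N\asymp\delta^{-k}$ and $\roo\asymp\delta^{k/t}$, so we may assume that $8\roo\le\delta$. Let $Z\subset B(0,2)\subset\R^{k+1}$ be the self-similar set with pieces $Z_i=v_i+\roo Z$. The pieces are at least $\delta/2$ apart, and $0<\HH^t(Z)\le4^t$.

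If $x\in Z_i$ and $y\in Z_j$, then $(x-y)\cdot v_i\ge\frac12|v_i-v_j|^2-4\roo$ and $|x-y|\le|v_i-v_j|+4\roo$. Consequently, for $0<\tau\le1$,
\begin{equation}\label{eq:convex}
Z_j\subset H(x,-v_i,\tau)\qquad\text{if }x\in Z_i,\ \roo\le\tau^2,\text{ and }|v_i-v_j|\ge6\tau.
\end{equation}
If $x\in Z$ and $\roo^l\delta/2\le r<\roo^{l-1}\delta/2$, then $B(x,r)$ meets only one piece of generation $l$. After magnifying this piece, it is enough to consider radii $r\ge\delta/2$.

(1) Every $(n-m)$-cone is contained in a ball, so it suffices to treat $m=0$, with $A=Z$. Take $\delta\le\eta$ so small that $\roo\le\eta^2$. For $x\in Z_i$ and $r\ge\delta/2$, \eqref{eq:convex} shows that $Z\cap B(x,r)\setminus H(x,-v_i,\eta)$ is covered by the pieces $Z_j$ with $|v_i-v_j|\le\min\{6\eta,2r\}$. Each has measure at most $4^s/N$. Their total measure is therefore at most $C\min\{\eta,r\}^{n-1}\le C\eta^{n-1-s}r^s$.

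(2) Let $A=Z\times[0,1]^m$, $V=\R^{k+1}\times\{0\}$, $L=(1-\alpha^2)^{-1/2}$, $\tau=L\eta$, and $\delta=6\tau$. The assumption says that $k/t>2$, so $\roo\le\tau^2$ for small $\eta$. Let $x\in Z_i\times\R^m$ and $\theta=(-v_i,0)$. Every $y\in X(x,r,V,\alpha)$ satisfies $|y-x|\le L|P_V(y-x)|$. If $P_Vy\in Z_j$ with $j\ne i$, then $y\in H(x,\theta,\eta)$ by \eqref{eq:convex}. If $P_Vy\in Z_i$, then $|y-x|\le4L\roo$. Thus \eqref{eq:trap} holds with $\lambda=8L\roo/\delta\le C\eta^{(k-t)/t}$.
\end{proof}

Theorems \ref{thm:fixed}, \ref{thm:two}, and \ref{thm:sphere} prove \eqref{eq:jump} and \eqref{eq:fixed}; for $s=n-1$ one uses the trivial bound $c_*\le2^s$. Since $c_*$ is nonincreasing in $m$, the second line of \eqref{eq:jump} holds for all $m\le n-2$. Our last example shows that the factor $1/(s-m)$ is needed in the exponent of $\alpha$ as well.

\begin{theorem}\label{thm:alpha}
There are absolute constants $C<\infty$ and $\alpha_0>0$ such that if $1\le m\le n-1$, $m<s\le m+\frac13$, and $\alpha\le\alpha_0$, then
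\[
c_*\le(C\alpha)^{s/(s-m)-2s}\qquad\text{for all }0<\eta\le1.
\]
\end{theorem}

\begin{proof}
Put $q=\lfloor1/(16\alpha)\rfloor$, $p=\lfloor(q/64)^{1/t}\rfloor$, and $\roo=(pq)^{-1/(1+t)}$. For small $\alpha$ we have $p\ge2q$ and $\roo\le1/(8p)$. Let $O$ be the rotation of $\R^2$ through a right angle, and let $Z\subset B(0,2)$ be the self-similar set with pieces
\[
Z_{ij}=v_{ij}+\roo\,OZ,\qquad v_{ij}=\Bigl(\frac iq+\frac j{2pq},\frac jp\Bigr),\qquad0\le i<q,\ 0\le j<p.
\]
The pieces are at least $1/(2p)$ apart, and pieces with different $i$ are at least $1/(4q)$ apart. The dimension of $Z$ is $1+t$. The distance between two of the points $v_{ij}$ is at most $4q$ times the distance between their first coordinates. Hence
\begin{equation}\label{eq:graph}
|y-x|\le4q|y_1-x_1|+20q\roo\qquad\text{for }x,y\in Z.
\end{equation}
If $x$ and $y$ lie in different pieces with the same $i$, then $|y-x|\le3|y_2-x_2|$.

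Let $A=Z\times[0,1]^{m-1}\times\{0\}\subset\R^n$. For $l=1,2$, let $V_l$ be spanned by the $l$th coordinate axis and the last $n-m-1$ axes. As before, after magnifying and rotating a piece of $Z$, it suffices to consider $r\ge1/(2p)$ and $x,y\in Z\times\R^{m-1}\times\{0\}$. If $y\in X(x,r,V_l,\alpha)$, then $|y-x|$ is at most twice the length of its projection onto $\R^2$.

For $r\ge1/(8q)$ we use $V_2$. If $y$ is in the cone, then \eqref{eq:graph} gives $|y-x|\le8q\alpha|y-x|+40q\roo$, so $|y-x|\le80q\roo\le640q^2\roo r$. For $r<1/(8q)$ we use $V_1$. Pieces with a different $i$ are then out of reach, and the other pieces with the same $i$ miss the cone. In the piece of $x$, the rotated form of the previous estimate gives $|y-x|\le80q\roo^2\le20q\roo r$. Thus \eqref{eq:trap} holds with $\lambda=640q^2\roo\le160q^2(64/q)^{1/t}$. Since $1/t-2\ge1$, we have $2\lambda\le(C\alpha)^{1/t-2}$.
\end{proof}

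\begin{remark}\label{rem:final}
(1) Let $1\le m\le n-2$ and $m<s\le m+\frac13$, and let $\alpha$ and $\eta$ be small in terms of $n$. In the proof of Theorem \ref{thm:sphere}(2) we then have $\roo\le(C\delta)^{k/t}$ and $k/t\ge3$, and hence $c^*\le(C\eta)^{s(k/t-1)}$ with $C=C(n)$. Together with Theorems \ref{thm:poly} and \ref{thm:alpha}, this gives
\[
\log\frac1{c_*}\asymp\frac1{s-m}\log\frac1{\alpha\eta}
\]
with constants depending only on $n$.

(2) We have not determined the exact exponents in every case. For $1\le m\le n-3$ and $2s<n+m-1$, our results place the exponent of $\eta$ in $c_*$ between $s(n-1-s)/(s-m)$ and that number plus $s$. For $m\le n-3$ and $s\le n-\frac32$ we know its exact value only when $m=0$ and $s\le1$. The value at the jump in \eqref{eq:jump} and the exact exponent of $\alpha$ also remain open.
\end{remark}

\end{document}
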